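\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fac}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{On directed cycle-factors in Ramsey--Tur\'an Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $\mu>0$ there is $\alpha>0$ such that every sufficiently large $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(\frac14+\mu)n$ and $\alpha(G)\le\alpha n$ contains every spanning union of disjoint oriented cycles of length at least $90$. The constant $\frac14$ is best possible. This answers a question of Wang, Wang and Yan, in oriented graphs, for all directed cycles of length at least $90$. Directed cycles were the case left open by Zhou and Gao. We also show that $\frac14$ does not suffice for directed cycles of length at most $6$.
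\end{abstract}

\section{Introduction}

How large must the degrees of an oriented graph be to force a prescribed spanning collection of cycles? The usual parameter here is the \emph{minimum semidegree} $\delta^0(G)$, the smallest of all in- and outdegrees. Kelly, K\"uhn and Osthus~\cite{KKO} showed that $\delta^0(G)\ge(\frac38+o(1))n$ forces a directed Hamilton cycle in an $n$-vertex oriented graph, and Keevash, K\"uhn and Osthus~\cite{KeKO} found the exact bound for large $n$. Kelly~\cite{Kelly} extended the asymptotic result to all orientations of a Hamilton cycle.

Less is known when there are many cycles. An \emph{$F$-factor} is a spanning collection of disjoint copies of $F$, and $\vec C_\ell$ denotes the directed cycle of length $\ell$. Following work of Keevash and Sudakov~\cite{KS}, Wang, Yan and Zhang~\cite{WYZ} proved that semidegree $(\frac12-c)n$ forces a $\vec C_\ell$-factor for $\ell\ge4$, where $c>0$ is a small constant. Lo~\cite{Lo} showed that $(\frac38+\mu)n$ suffices when $\ell\ge\ell_0(\mu)$, and asked whether $\ell_0$ can be made independent of $\mu$.

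The known construction attaining $\frac38$ has an independent set of linear size. Ramsey--Tur\'an theory~\cite{ES,EHSS} asks what changes when such sets are forbidden. Its extension to factors began with Balogh, Molla and Sharifzadeh~\cite{BMS}. Knierim and Su~\cite{KnS} then determined the threshold for clique-factors. Chen, Han, Wang and Yang~\cite{CHWY} treated general $F$-factors, and Chen, Han, Tang and Yang~\cite{CHTY} treated powers of Hamilton cycles. For digraphs, write $\alpha(G)$ for the independence number of the underlying graph. Wang, Wang and Yan posed the following problem (see also~\cite{ZG}).

\begin{ques}[\cite{WWY}]\label{ques}
Let $F$ be a fixed digraph. Which minimum semidegree guarantees an $F$-factor in an $n$-vertex digraph $G$ with $\alpha(G)=o(n)$ and $n$ divisible by $|F|$?
\end{ques}

For oriented graphs $G$, Chen, Kou, Ma and Zhang~\cite{CKMZ} showed that the answer is $(\frac14+o(1))n$ when $F$ is the transitive triangle. Zhou and Gao extended this to every cycle that is not directed.

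\begin{theorem}[\cite{ZG}]\label{thm:ZG}
Let $C$ be an orientation of a cycle other than the directed one, and let $\mu>0$. There exists $\alpha>0$ such that, for sufficiently large $n$ divisible by $|C|$, every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(\frac14+\mu)n$ and $\alpha(G)\le\alpha n$ has a $C$-factor.
\end{theorem}

Their proof needs a source in $C$: the rest of $C$ is then a path, which can be found inside a single out-neighbourhood. A directed cycle has no source, and this case remained open.

\subsection{Main results and lower bound constructions}

Our main result covers directed cycles. It also allows the cycles to have different lengths and orientations, in the spirit of El-Zahar's problem~\cite{EZ} for graphs.

\begin{theorem}\label{thm:main}
Given $\mu>0$, there exists $\alpha>0$ such that the following holds for sufficiently large $n$. Let $G$ be an $n$-vertex oriented graph with $\delta^0(G)\ge(\frac14+\mu)n$ and $\alpha(G)\le\alpha n$. Let $H$ be an $n$-vertex disjoint union of oriented cycles, each of length at least $90$. Then $G$ contains $H$.
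\end{theorem}

In particular, $G$ contains every orientation of a Hamilton cycle, and a $\vec C_\ell$-factor for every divisor $\ell\ge90$ of $n$. The bound on the lengths does not depend on $\mu$, so the Ramsey--Tur\'an analogue of Lo's question has a positive answer. The proof of Theorem~\ref{thm:main} does not use Theorem~\ref{thm:ZG}. Together the two theorems give the following.

\begin{cor}\label{cor:main}
Theorem~\ref{thm:main} remains true if only the directed cycles of $H$ are required to have length at least $90$.
\end{cor}

The constant $\frac14$ cannot be lowered. The disjoint union of two almost regular tournaments of almost equal order has independence number $2$ and semidegree $\frac n4-O(1)$. It has no Hamilton cycle, and it has no $\vec C_\ell$-factor if the two orders are not divisible by $\ell$.

Some restriction on the lengths is necessary too. Take three almost regular tournaments of orders $m-1$, $m$, $m+1$ and join them cyclically. This gives a tournament of semidegree $\frac n2-O(1)$ with no $\vec C_3$-factor~\cite{KS}. For longer cycles we have the following construction.

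\begin{prop}\label{prop:lower}
For every $\ell\ge4$ there are arbitrarily large oriented graphs $G$, of order $n$ divisible by $\ell$, which have no $\vec C_\ell$-factor and satisfy
\[
\alpha(G)\le\ell\qquad\text{and}\qquad \delta^0(G)\ge\frac{2\ell-2}{\ell^2+\ell-4}\,n-2.
\]
\end{prop}

For $\ell=4,5,6$ the fraction equals $\frac38,\frac4{13},\frac5{19}$, respectively, and each of these exceeds $\frac14$. So, in contrast to Theorem~\ref{thm:ZG}, the threshold for directed cycles depends on the length. We do not determine the threshold for $4\le\ell\le89$. The fraction falls below $\frac14$ at $\ell=7$, and we expect this to be the true transition.

\begin{conj}
Theorem~\ref{thm:main} holds with $7$ in place of $90$.
\end{conj}

\subsection{Bottleneck barrier}

The construction has a large set that contains no $\vec C_\ell$ and can be entered only from a small set.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
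Let $m$ be a multiple of $\ell$ and let $V(G)=A\cup B\cup T$, where
\[
|A|=\ell(\ell-2)m+1,\qquad |B|=(2\ell-4)m-1,\qquad |T|=\ell m.
\]
Thus $n=(\ell^2+\ell-4)m$. Add all edges from $A$ to $B$, from $B$ to $T$ and from $T$ to $A$. Place almost regular tournaments on $B$ and $T$. Identify $A$ with $\mathbb Z_{|A|}$ and send an edge from each $i$ to $i+1,\dots,i+(\ell-2)m$. Then $G[A]$ has no directed cycle of length at most $\ell$, and $\alpha(G)=\alpha(G[A])\le\ell$.

The following table gives lower bounds on the degrees.
\[
\begin{array}{c|ccc}
 & A & B & T\\ \hline
\text{indegree} & (2\ell-2)m & |A| & (\tfrac52\ell-4)m-2\\
\text{outdegree} & (3\ell-6)m-1 & (2\ell-2)m-1 & |A|
\end{array}
\]
As $\ell\ge4$, all entries are at least $(2\ell-2)m-2$. A copy of $\vec C_\ell$ that meets $A$ must also meet both $B$ and $T$. Hence disjoint copies of $\vec C_\ell$ cover at most $(\ell-2)|T|<|A|$ vertices of $A$.
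\end{proof}

A variant shows that Lo's theorem, in which $\alpha(G)$ is unrestricted, does not extend to $\ell=4$. Let $G[A]$ instead be a blow-up of $\vec C_3$ with parts of sizes $2m,2m,2m+1$, and take $|B|=4m-1$ and $|T|=3m$. Then $\delta^0(G)\ge\frac5{13}n-1$, where $\frac5{13}>\frac38$. Since $G[A]$ has no $\vec C_4$ and $|A|>2|T|$, there is no $\vec C_4$-factor.

\subsection{Proof strategy}

We use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, with the templates of Montgomery~\cite{Mont}. There are three ingredients: the Connecting Lemma (Lemma~\ref{lem:connect}), the Almost-cover Lemma (Lemma~\ref{lem:cover}) and the Absorber Lemma (Lemma~\ref{lem:absorb}).

Since $\alpha(G)$ is small, every linear-sized subset of a cluster in a regular partition contains edges. A walk in the reduced graph may therefore stay in a cluster before moving on. Such \emph{lazy} steps were used by Chen, Han, Tang and Yang~\cite{CHTY} to connect powers of paths. Here they allow a short directed cycle of the reduced graph to host a copy of $\vec C_\ell$, with all surplus vertices in a cluster of our choice.

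The main task is to show that these lazy cycles tile the reduced graph fractionally. At semidegree $\frac n4$ the graph may be very close to losing strong connectivity, so we cannot just take out cycles one after another. Instead we prove a Hall-type statement (Lemma~\ref{lem:hall}): deleting $t\ge1$ vertices leaves fewer than $9t$ vertices that lie on no short directed cycle. We apply it to the level sets of a dual weighting and integrate. No error term arises, which is why the bound on $\ell$ is independent of $\mu$.

For absorption, we let short subpaths of $H$ play the role that copies of $F$ play in factor problems. This treats all lengths and orientations together.

\subsection{Basic notation}

An \emph{oriented graph} is an orientation of a simple graph, and the edge $uv$ is directed from $u$ to $v$. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$. An \emph{oriented path} or \emph{cycle} is any orientation of a path or cycle, and its \emph{length} is its number of edges. A tournament is \emph{almost regular} if the in- and outdegree of each vertex differ by at most one. A vertex is \emph{$c$-dense to} a set $A$ if it has at least $c|A|$ in-neighbours and at least $c|A|$ out-neighbours in $A$. Constants in a hierarchy $a\ll b\ll c$ are chosen from right to left, and we ignore rounding where it does not matter. We may always assume that $\mu<\frac14$.

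Section~\ref{sec:main} derives the main results from the three lemmas and proves the Absorber Lemma. Section~\ref{sec:lazy} proves the other two lemmas.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Main tools}

Burr~\cite{Burr} proved that every oriented graph of chromatic number at least $k^2$ contains every oriented tree on $k$ vertices. This gives the first fact below. The second follows from the Chernoff bound for the hypergeometric distribution.

\begin{fac}\label{fac:tree}
In an oriented graph $G$, every set of at least $k^2\alpha(G)$ vertices contains every oriented tree on $k$ vertices.
\end{fac}

\begin{fac}\label{fac:random}
Let $c,\mu,\xi>0$ be fixed, and suppose that all vertices of an $n$-vertex oriented graph are $(c+\mu)$-dense to a set $U$. Let $\xi n\le N\le|U|$. Then, with probability $1-o(1)$, all vertices are $c$-dense to a uniformly random $N$-element subset of $U$.
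\end{fac}

\begin{lemma}[Connecting Lemma]\label{lem:connect}
Given $\mu>0$, there exists $\alpha>0$ such that the following holds for sufficiently large $N$. Let $G$ be an oriented graph with $\alpha(G)\le\alpha N$, let $A$ be a set of $N$ vertices, and let $x,y\notin A$ be distinct vertices. Suppose that every vertex of $A\cup\{x,y\}$ is $(\frac14+\mu)$-dense to $A$. Then every oriented path of length between $13$ and $57$ has an embedding that maps its first vertex to $x$, its last vertex to $y$ and its other vertices into $A$.
\end{lemma}

\begin{lemma}[Almost-cover Lemma]\label{lem:cover}
Given $\mu,\gamma>0$, there exists $\alpha>0$ such that the following holds for sufficiently large $n$. Let $G$ be an $n$-vertex oriented graph with $\delta^0(G)\ge(\frac14+\mu)n$ and $\alpha(G)\le\alpha n$. Let $H$ be a disjoint union of oriented cycles of length at least $90$ with $|H|\le(1-\gamma)n$. Then $G$ contains $H$.
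\end{lemma}

Lemma~\ref{lem:cover} also applies when some components of $H$ are oriented paths on at least $90$ vertices, as these can be closed into cycles.

\begin{defn}[Link]
A \emph{link} is an oriented path $v_0v_1\dots v_{57}$. Its \emph{ends} are $v_0$ and $v_{57}$, its other $56$ vertices are \emph{interior}, and its \emph{core} is the subpath $v_{13}\dots v_{44}$. A link is \emph{straight} if its core contains a directed path of length $16$, and \emph{bent} otherwise. A family of disjoint links is \emph{placed} in $G$ if their ends have been mapped to distinct vertices of $G$. A set $S\subseteq V(G)$ \emph{fills} the family if this map extends to an embedding that takes the interior vertices onto $S$.
\end{defn}

\begin{lemma}[Absorber Lemma]\label{lem:absorb}
Given $\mu>0$, there exist $\eta,\alpha>0$ such that the following holds for sufficiently large $n$. Every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(\frac14+\mu)n$ and $\alpha(G)\le\alpha n$ has a set $U$ of at least $(1-\frac\mu{10})n$ vertices with the following property.

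Let $\cL$ be a placed family of $121$ links that are all straight or all bent. Let $D\subseteq U$ be a set with $1\le|D|\le40$ that contains no image of an end. Let $W$ be a set of at most $\eta n$ vertices that contains $D$ and the images of all ends. Then there is $S\subseteq V(G)\setminus W$ such that $S\cup\{u\}$ fills $\cL$ for every $u\in D$.
\end{lemma}

The last tool is Montgomery's template~\cite[Lemma 10.7]{Mont}; see also~\cite{NP}. It is proved there for $b=m$, and the other cases follow by deleting vertices from $X$.

\begin{lemma}[\cite{Mont}]\label{lem:template}
For sufficiently large $m$ and $0\le b\le m$, there is a bipartite graph $\Gamma$ of maximum degree at most $40$ with classes $X\cup Y$ and $Z$, where $|X|=m+b$, $|Y|=2m$ and $|Z|=3m$, such that for every $X'\subseteq X$ of size $m$ there is a perfect matching between $X'\cup Y$ and $Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
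Choose
\[
\tfrac1n\ll\alpha\ll\gamma\ll\xi\ll\eta\ll\mu,
\]
and put $m=\lfloor\xi n\rfloor$ and $f=\lfloor\gamma n\rfloor$.

\medskip\noindent\textbf{Step 1: choosing links in $H$.}
If some component of $H$ has more than $2\cdot10^5m$ vertices, let $H_1$ be a subpath of it on $10^5m$ vertices. Otherwise let $H_1$ be a union of components with $10^5m\le|H_1|\le3\cdot10^5m$. A path or cycle on $h\ge90$ vertices contains $\lfloor h/58\rfloor\ge h/116$ disjoint links, so $H_1$ contains at least $800m$ disjoint links. Select $363m$ of them that are all straight or all bent, and call these \emph{absorbing}.

Next we select $f$ \emph{flexible} links. If $H_1$ is a union of components, we take $f$ of the remaining links. If $H_1$ is a path, we take $f-2$ of the remaining links, together with the two links that start at the ends of $H_1$ and continue along the cycle away from $H_1$.

Delete from $H$ the interior vertices of all selected links. What remains is the disjoint union of a subgraph $H_1'$ of $H_1$ and a graph $H_2$ disjoint from $H_1$. Each component of $H_2$ is an oriented cycle or path on at least $90$ vertices, and
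\begin{equation}\label{eq:count}
n=|H_1'|+|H_2|+56(363m+f).
\end{equation}

\medskip\noindent\textbf{Step 2: building the absorbers.}
Let $U$ be given by Lemma~\ref{lem:absorb}. All vertices of $G$ are $(\frac14+\frac9{10}\mu)$-dense to $U$. By Fact~\ref{fac:random}, there is $X\subseteq U$ with $|X|=m+55f$ to which all vertices are $(\frac14+\frac\mu2)$-dense. Choose $Y\subseteq U\setminus X$ of size $2m$, and let $\Gamma$ be a template on $X\cup Y$ and an auxiliary set $Z$, as in Lemma~\ref{lem:template}.

By Lemma~\ref{lem:cover} we can embed $H_1$ in $G-(X\cup Y)$. Keep only the restriction of this embedding to $H_1'$. This places the absorbing links. Split them into families $\cL_z$, $z\in Z$, of $121$ links each.

For each $z\in Z$ in turn, apply Lemma~\ref{lem:absorb} to $\cL_z$ and $D=N_\Gamma(z)$. Here $W$ consists of $X\cup Y$, the image of $H_1'$ and the sets found so far, so $|W|\le4\cdot10^5m\le\eta n$. We obtain disjoint sets $S_z$ of size $56\cdot121-1$ such that
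\begin{equation}\label{eq:absorb}
S_z\cup\{u\}\text{ fills }\cL_z\quad\text{for every }u\in N_\Gamma(z).
\end{equation}

\medskip\noindent\textbf{Step 3: embedding $H_2$.}
Obtain $G'$ from $G$ by deleting $X\cup Y$, the image of $H_1'$ and all the sets $S_z$. The number of deleted vertices is
\[
(m+55f)+2m+|H_1'|+3m(56\cdot121-1)=|H_1'|+56\cdot363m+55f.
\]
So $|G'|=|H_2|+f$ by~\eqref{eq:count}. Also $\delta^0(G')\ge(\frac14+\frac\mu2)|G'|$ and $\alpha(G')\le2\alpha|G'|$. Lemma~\ref{lem:cover}, applied with $\frac\mu2$ and $\frac\gamma2$, embeds $H_2$ in $G'$. Exactly $f$ vertices of $G'$ are left over.

\medskip\noindent\textbf{Step 4: absorbing.}
The ends of all flexible links are now embedded. Assign one leftover vertex to each flexible link, as the image of $v_{28}$. Use Lemma~\ref{lem:connect} to embed the subpaths $v_0\dots v_{28}$ and $v_{28}\dots v_{57}$ through unused vertices of $X$. This takes $55$ vertices of $X$ for each link. Since $55f\le\frac\mu4|X|$, all vertices remain $(\frac14+\frac\mu4)$-dense to the unused part of $X$ throughout, so the lemma applies each time.

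At the end, the unused part $X'$ of $X$ has size $m$. Take a perfect matching of $\Gamma$ between $X'\cup Y$ and $Z$, and let $u_z$ be the partner of $z$. By~\eqref{eq:absorb}, the disjoint sets $S_z\cup\{u_z\}$ fill the families $\cL_z$. This completes the embedding of $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Choose $\frac1n\ll\alpha\ll\eps\ll\mu$. Divide the components of $H$ into classes. One class consists of all cycles of length at least $90$, and the shorter cycles are classified by isomorphism type. The number of classes is bounded by an absolute constant. Call a class \emph{small} if it has fewer than $\eps n$ vertices in total.

We embed the small classes first. For the class of long cycles we use Lemma~\ref{lem:cover}. A short cycle is not directed, so it has a source. We map the source to any unused vertex $v$, and use Fact~\ref{fac:tree} to find the remaining path among the unused out-neighbours of $v$.

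The unused vertices induce an oriented graph $G'$ with $\delta^0(G')\ge(\frac14+\frac\mu2)|G'|$. Partition $V(G')$ at random into parts whose sizes are those of the other classes. By Fact~\ref{fac:random}, we may assume that each part $V'$ satisfies $\delta^0(G[V'])\ge(\frac14+\frac\mu4)|V'|$. Moreover $\alpha(G[V'])\le(\alpha/\eps)|V'|$. Now apply Theorem~\ref{thm:main} or Theorem~\ref{thm:ZG} in each part.
\end{proof}

\subsection{Absorbers: Proof of Lemma~\ref{lem:absorb}}

We first show how to exchange two vertices using three links. This is a version of the reachability of Lo and Markstr\"om~\cite{LM}.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Put $\eta=\mu/2000$ and choose $\frac1n\ll\alpha\ll\mu$. Call two distinct vertices \emph{similar} if they have at least $n/496$ common in-neighbours and at least $n/496$ common out-neighbours. Each set $N^-(u)\times N^+(u)$ has size at least $n^2/16$. By inclusion--exclusion, among any $32$ such sets there are two whose intersection has size at least $n^2/\binom{32}2=n^2/496$. So any $32$ vertices include a similar pair.

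Let $U$ be the set of vertices that are similar to at least $\mu n/400$ vertices. The similarity graph on $V(G)\setminus U$ has maximum degree below $\mu n/400$ and independence number at most $31$. Hence
\[
|V(G)\setminus U|\le31\left(\frac{\mu n}{400}+1\right)\le\frac{\mu n}{10}.
\]

Now let $\cL$, $D$ and $W$ be given. We shall choose a bounded number of vertices. Call a vertex \emph{new} if it is outside $W$ and has not been chosen yet. At any time, all but at most $\mu n/1000$ vertices are new, so Lemma~\ref{lem:connect} applies with $A$ the set of new vertices. Consequently, any placed link can be filled with new vertices. Also, once a subpath of its core has been embedded, the rest of the link can be embedded using new vertices, because the two missing paths have length at least $13$. We refer to this as \emph{completing} the link.

\begin{claim}\label{cl:exchange}
Let $u,v\in U$ be distinct, not new, and not images of ends. For any three links $\Lambda_1,\Lambda_2,\Lambda_3\in\cL$ there is a set $S'$ of new vertices such that both $S'\cup\{u\}$ and $S'\cup\{v\}$ fill $\{\Lambda_1,\Lambda_2,\Lambda_3\}$.
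\end{claim}

\noindent\emph{Proof of the claim.}
Suppose first that the links are bent. Each core has $31$ edges and no directed subpath of length $16$, so it consists of at least three maximal directed subpaths. It therefore has both a source and a sink among its internal vertices.

Each of $u,v$ has at least $(\frac12+2\mu)n$ neighbours in the underlying graph. So there are $\sigma,\tau\in\{+,-\}$ with $|N^\sigma(u)\cap N^\tau(v)|\ge\mu n$. By Fact~\ref{fac:tree}, this intersection contains distinct new vertices $w,p,q,p',q'$ with $p,q\in N^\sigma(w)$ and $p',q'\in N^\tau(w)$.

In the core of $\Lambda_1$, pick an internal source if $\sigma=+$ and an internal sink if $\sigma=-$. Map its two neighbours to $p$ and $q$, and complete the link, leaving this one position open. Either $u$ or $w$ can occupy it. In the same way, use $p',q'$ to embed $\Lambda_2$ with an open position that either $v$ or $w$ can occupy. Fill $\Lambda_3$ arbitrarily, and let $S'$ be the set of all vertices just chosen, including $w$. The two open positions can be given $(u,w)$ or $(w,v)$, as required.

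Suppose now that the links are straight. Let $Q$ be the set of new vertices similar to $u$, so $|Q|\ge\mu n/800$. Every vertex has at least $n/4$ new in-neighbours. Thus some new vertex $p$ has at least $|Q|/4>\alpha n$ out-neighbours in $Q$, and two of these span an edge $u'q$. Then $pu'$, $u'q$ and $pq$ are all edges. Choose new vertices
\[
a\in N^-(u)\cap N^-(u')\quad\text{and}\quad b\in N^+(u)\cap N^+(u').
\]
Repeat this for $v$ to obtain $p',v',q',a',b'$.

Pick a directed path of length two in the core of $\Lambda_1$, map its first and last vertex to $a$ and $b$, and complete the link, leaving the middle position open. Either $u$ or $u'$ can occupy it. Similarly, embed $\Lambda_2$ with an open position for $v$ or $v'$.

By Lemma~\ref{lem:connect}, there is a directed path $P$ of length $13$ from $q$ to $p'$ whose other vertices are new. Then both
\[
p\,u'\,P\,q'\qquad\text{and}\qquad p\,P\,v'\,q'
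\]
are directed paths of length $16$ from $p$ to $q'$. Either can be the image of a fixed directed path of length $16$ in the core of $\Lambda_3$, and one completion of $\Lambda_3$ works for both. Let $S'$ be the set of all vertices just chosen, including $u'$ and $v'$. To fill the links with $S'\cup\{u\}$, put $u,v',u'$ into $\Lambda_1,\Lambda_2,\Lambda_3$, respectively. To fill them with $S'\cup\{v\}$, put $u',v,v'$ there instead. \hfill$\blacksquare$

\medskip
Write $D=\{u_1,\dots,u_d\}$. Fix a link $\Lambda_0\in\cL$ and an internal vertex $y$ of its core. For each new $w\in U$, there are at least $n^2/17$ ways to map the two neighbours of $y$ to distinct new vertices so that $y$ can be mapped to $w$. There are at least $n/2$ such $w$. By averaging, one way works for $d$ new vertices $w_1,\dots,w_d\in U$. Choose these vertices, and complete $\Lambda_0$, leaving the position $y$ open.

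For each $i\in\{1,\dots,d\}$, apply Claim~\ref{cl:exchange} to $u_i$, $w_i$ and three further links of $\cL$, obtaining a set $S_i$. This uses $3d+1\le121$ links in all. Fill any remaining links with new vertices, and let $S$ be the set of all chosen vertices.

To fill $\cL$ with $S\cup\{u_i\}$, use $S_i\cup\{u_i\}$ for the $i$th triple of links and $S_j\cup\{w_j\}$ for the $j$th triple whenever $j\ne i$. Then put $w_i$ in the open position of $\Lambda_0$.
\end{proof}

\section{Tiling with lazy cycles}\label{sec:lazy}

In this section we prove Lemmas~\ref{lem:connect} and~\ref{lem:cover}. The central step is a fractional tiling result for the reduced graph (Lemma~\ref{lem:frac}).

\subsection{Regularity}

We need only the following standard consequence of the Diregularity Lemma of Alon and Shapira~\cite{AS} and of~\cite[Lemma 3.2]{KKO}. The latter provides a reduced graph that is oriented and inherits the semidegree. We take the density parameter to be $\mu/2$.

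\begin{lemma}[\cite{AS,KKO}]\label{lem:reg}
For $\mu>0$ and $0<\eps\le\mu/6$ there exists $M$ such that the following holds for sufficiently large $n$. Let $G$ be an $n$-vertex oriented graph with $\delta^0(G)\ge(\frac14+\mu)n$. Then there are disjoint sets $V_1,\dots,V_k\subseteq V(G)$ of the same size $m$ and an oriented graph $R$ on $\{1,\dots,k\}$ such that:
\begin{enumerate}
\item[(1)] $1/\eps\le k\le M$, $km\ge(1-\eps)n$ and $\delta^0(R)\ge k/4$;
\item[(2)] if $ij\in E(R)$ and $U\subseteq V_j$ has $|U|>\eps m$, then all but at most $\eps m$ vertices of $V_i$ have at least $\frac\mu3|U|$ out-neighbours in $U$;
\item[(3)] if $ij\in E(R)$ and $U\subseteq V_i$ has $|U|>\eps m$, then all but at most $\eps m$ vertices of $V_j$ have at least $\frac\mu3|U|$ in-neighbours in $U$.
\end{enumerate}
\end{lemma}

We call the sets $V_i$ \emph{clusters}. The next lemma embeds a path along a directed path of $R$, with any prescribed number of lazy steps in each cluster.

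\begin{lemma}\label{lem:embed}
In the setting of Lemma~\ref{lem:reg}, let $\gamma>0$ and $L\in\mathbb N$ satisfy $\eps\le\mu\gamma/6$ and $\alpha(G)\le\mu\gamma m/(6L^2)$. Let $i_1\dots i_r$ be a directed path in $R$, and let $U_j\subseteq V_{i_j}$ have size at least $\gamma m$ for each $j$. Let $P$ be an oriented path on at most $L$ vertices, split into consecutive nonempty subpaths $P_1,\dots,P_r$. Suppose that for each $j<r$ the edge between $P_j$ and $P_{j+1}$ is directed towards $P_{j+1}$. Then $P$ has an embedding that maps each $P_j$ into $U_j$.
\end{lemma}

\begin{proof}
Put $U_1^*=U_1$. Suppose that $U_j^*\subseteq U_j$ has been defined and has size at least $\mu\gamma m/3$. If $j<r$, discard from it the at most $\eps m$ vertices with fewer than $\frac\mu3|U_{j+1}|$ out-neighbours in $U_{j+1}$. At least $\mu\gamma m/6\ge L^2\alpha(G)$ vertices remain, so they contain a copy of $P_j$ by Fact~\ref{fac:tree}. If $j<r$, let $U_{j+1}^*$ be the out-neighbourhood in $U_{j+1}$ of the last vertex of this copy, and continue.
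\end{proof}

\subsection{Short cycles after deleting vertices}

For a vertex $v$ of an oriented graph, let $B^+(v)$ be the set of vertices that can be reached from $v$ by a directed path of length at most $3$, including $v$ itself. Define $B^-(v)$ in the same way with all edges reversed.

\begin{lemma}\label{lem:ball}
If an oriented graph has minimum semidegree at least a real number $d>0$, then $|B^+(v)|\ge2d+1$ and $|B^-(v)|\ge2d+1$ for every vertex $v$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $B^+(v)$. Let $L_1$ and $L_2$ be the sets of vertices at directed distance exactly $1$ and $2$ from $v$. Put $s=|L_1\cup L_2|$ and $L_3=B^+(v)\setminus(L_1\cup L_2)$, so that $v\in L_3$. We may assume that $s<2d$, and then $|L_2|\le s-d<s/2$.

All out-neighbours of $L_1\cup L_2$ lie in $B^+(v)$, and there is no edge from $L_1$ to $L_3$. Summing the outdegrees over $L_1\cup L_2$ gives
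\[
sd\le\binom s2+|L_2||L_3|\le\frac s2\,(s-1+|L_3|).
\]
Hence $|B^+(v)|=s+|L_3|\ge2d+1$.
\end{proof}

\begin{lemma}\label{lem:hall}
Let $R$ be a $k$-vertex oriented graph with $\delta^0(R)\ge k/4$. Let $S,T\subseteq V(R)$ be disjoint, with $S\neq\emptyset$ and $|S|\ge9|T|$. Then $R-T$ has a directed cycle of length at most $12$ that meets $S$ and has at most $9$ vertices outside $S$.
\end{lemma}

\begin{proof}
Suppose not. A closed directed walk of positive length through a vertex $x$ contains a directed cycle through $x$. Therefore:
\begin{enumerate}
\item[$(*)$] $R-T$ has no closed directed walk of positive length at most $12$ that meets $S$ and has at most $9$ vertices outside $S$.
\end{enumerate}
Put $t=|T|$ and $d=\frac k4-t$. As $t\le k/10$, we have $d>0$. The oriented graph $R-T$ has $4d+3t$ vertices and minimum semidegree at least $d$. All sets $B^\pm(v)$ below are taken in $R-T$.

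Fix $x\in S$, and define
\[
S^+=S\cap B^+(x),\quad S^-=S\cap B^-(x),\quad W^+=\bigcup_{z\in S^+}B^+(z),\quad W^-=\bigcup_{z\in S^-}B^-(z).
\]
We claim that $W^+\cap W^-=\{x\}$. Indeed, suppose that $w\ne x$ lies in $B^+(z)\cap B^-(z')$, where $z\in S^+$ and $z'\in S^-$. Then there is a closed walk through $x,z,w,z'$, made of four directed paths of length at most $3$. Only $w$ and the at most eight internal vertices of these paths can lie outside $S$. This contradicts $(*)$. It follows that
\begin{equation}\label{eq:W}
|W^+|+|W^-|\le4d+3t+1.
\end{equation}

By $(*)$, no two distinct vertices $z,z'\in S^+$ satisfy both $z'\in B^+(z)$ and $z\in B^+(z')$. So for some $z\in S^+$, the set $B^+(z)$ misses at least $(|S^+|-1)/2$ vertices of $S^+$. Both $B^+(z)$ and $S^+$ are contained in $W^+$. Lemma~\ref{lem:ball} and the symmetric argument for $W^-$ now give
\[
|W^+|\ge2d+1+\frac{|S^+|-1}2\qquad\text{and}\qquad|W^-|\ge2d+1+\frac{|S^-|-1}2.
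\]
Comparing with~\eqref{eq:W}, we obtain $|S^+|+|S^-|\le6t$.

Finally, $B^+(x)$ and $B^-(x)$ share only $x$, so by Lemma~\ref{lem:ball} their union has at least $4d+1$ vertices. It therefore misses at most $3t-1$ vertices of $R-T$. Altogether $|S|\le6t+3t-1<9t$, a contradiction.
\end{proof}

\subsection{Fractional tilings}

\begin{defn}[Pattern]
Let $R$ be an oriented graph and let $C$ be an oriented cycle of length $\ell\ge90$. For $i\in V(R)$, let $\mathbf e_i\in\mathbb R^{V(R)}$ be the corresponding unit vector.

If $C$ is directed, a \emph{$C$-pattern} is a vector
\[
(\ell-|K|)\,\mathbf e_j+\sum_{i\in V(K)}\mathbf e_i,
\]
where $K$ is a directed cycle in $R$ of length at most $12$ and $j\in V(K)$. If $C$ is not directed, a \emph{$C$-pattern} is a vector $\mathbf e_i+(\ell-1)\mathbf e_j$ with $ij\in E(R)$. In both cases we call $j$ the \emph{lazy vertex}.
\end{defn}

A pattern records how many vertices a copy of $C$ will take from each cluster. The patterns for non-directed cycles appear in~\cite{ZG}.

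\begin{lemma}\label{lem:frac}
Let $R$ be a $k$-vertex oriented graph with $\delta^0(R)\ge k/4$, and let $C$ be an oriented cycle of length $\ell\ge90$. Then the vector $(\ell/k,\dots,\ell/k)$ is a convex combination of $C$-patterns.
\end{lemma}

\begin{proof}
The coordinates of every pattern sum to $\ell$. So if the lemma fails, the separating hyperplane theorem gives a nonzero $w\in\mathbb R^{V(R)}$ with $\sum_iw_i=0$ such that $w\cdot\mathbf p>0$ for every $C$-pattern $\mathbf p$. Let $-a<0$ be the smallest coordinate of $w$.

Suppose first that $C$ is not directed, and let $w_j=-a$. Every in-neighbour $i$ of $j$ has $w_i>(\ell-1)a$. Hence $\sum_iw_i>\frac k4(\ell-1)a-\frac{3k}4a>0$, a contradiction.

Now suppose that $C$ is directed. For $0<t<a$, put
\[
S_t=\{i:w_i<-t\}\qquad\text{and}\qquad T_t=\{i:w_i>9t\}.
\]
These sets are disjoint and $S_t\neq\emptyset$. We claim that $|S_t|<9|T_t|$. Otherwise, Lemma~\ref{lem:hall} gives a directed cycle of length at most $12$ in $R-T_t$ that meets $S_t$ and has $c\le9$ vertices outside $S_t$. Let $\mathbf p$ be a pattern on this cycle whose lazy vertex is in $S_t$. Then
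\[
w\cdot\mathbf p\le-(\ell-c)t+9ct\le(90-\ell)t\le0,
\]
contrary to the choice of $w$. This proves the claim. Integrating over $t$, we get
\[
\sum_{w_i<0}|w_i|=\int_0^a|S_t|\,dt<9\int_0^a|T_t|\,dt\le\sum_{w_i>0}w_i.
\]
This contradicts $\sum_iw_i=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:connect} and Lemma~\ref{lem:cover}}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Choose $\frac1N\ll\alpha\ll\frac1M\ll\eps\ll\mu$ and apply Lemma~\ref{lem:reg} to $G[A]$. Let $P$ be the given path, and let $P'$ be obtained from it by deleting both ends. Then $P'$ has at least $11$ edges. By exchanging the roles of $x$ and $y$ if necessary, we may assume that at least six of them point forwards, that is, towards the end to be mapped to $y$.

Let $N_x$ be the set of in-neighbours or of out-neighbours of $x$ in $A$, whichever the first edge of $P$ requires. Define $N_y$ similarly. As $|N_x|\ge N/4>\eps N+m+N/5$, at least two clusters contain at least $m/5$ vertices of $N_x$. The same holds for $N_y$. So there are $i\ne i'$ with $|N_x\cap V_i|\ge m/5$ and $|N_y\cap V_{i'}|\ge m/5$.

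By Lemma~\ref{lem:ball}, the sets $B^+(i)$ and $B^-(i')$ in $R$ both have more than $k/2$ elements, so they intersect. Hence $R$ has a directed path $i_1\dots i_r$ from $i$ to $i'$ with $2\le r\le7$. Split $P'$ into $r$ subpaths at $r-1$ of its forward edges. Apply Lemma~\ref{lem:embed} with $U_1=N_x\cap V_i$, $U_r=N_y\cap V_{i'}$ and $U_j=V_{i_j}$ for $1<j<r$. The resulting copy of $P'$, together with $x$ and $y$, is the required copy of $P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We may assume that $\gamma\le\mu$. Choose
\[
\tfrac1n\ll\alpha\ll\tfrac1M\ll\eps\ll\tfrac1L\ll\gamma,\mu.
\]
By Fact~\ref{fac:random}, there is a set $A$ of size $\gamma n/2$ to which all vertices are $(\frac14+\frac\mu2)$-dense. Put $G'=G-A$. Then $\delta^0(G')\ge(\frac14+\frac\mu2)|G'|$ and $|H|\le(1-\frac\gamma2)|G'|$. Apply Lemma~\ref{lem:reg} to $G'$, with $\frac\mu2$ in place of $\mu$. Call a component of $H$ \emph{short} if its length is less than $L$, and \emph{long} otherwise.

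\medskip\noindent\textbf{Short components.}
Suppose that exactly $n_C$ short components are isomorphic to $C$. By Lemma~\ref{lem:frac}, we can write $(|C|/k,\dots,|C|/k)=\sum_{\mathbf p}\lambda_{\mathbf p}\mathbf p$ as a convex combination of $C$-patterns. Assign a pattern to each of these components so that each $\mathbf p$ is used at most $\lambda_{\mathbf p}n_C+1$ times. The numbers of isomorphism types and of patterns are bounded in terms of $L$ and $M$. So the total number of vertices requested from any cluster is at most
\[
\frac{|H|}k+O_{L,M}(1)\le\frac{1-\gamma/2}{1-\eps}\,m+O_{L,M}(1)\le\left(1-\frac\gamma4\right)m.
\]

We embed the short components one at a time, each according to its pattern. At every stage, the set $F_i$ of unused vertices in $V_i$ has size at least $\gamma m/4$. Let $C$ be the current component.

If $C$ is not directed, its pattern comes from an edge $ij$ of $R$. Map a source of $C$ to a vertex of $F_i$ with at least $\frac\mu6|F_j|$ out-neighbours in $F_j$. Embed the remaining path among these out-neighbours by Fact~\ref{fac:tree}.

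If $C$ is directed, its pattern comes from a directed cycle $i_0i_1\dots i_r$ of $R$ with $r\ge2$. We may assume that $i_0$ is not the lazy vertex. By Lemma~\ref{lem:reg}, there is $v\in F_{i_0}$ for which both
\[
U_1=N^+(v)\cap F_{i_1}\qquad\text{and}\qquad U_r=N^-(v)\cap F_{i_r}
\]
have size at least $\mu\gamma m/24$. Put $U_j=F_{i_j}$ for $1<j<r$. Lemma~\ref{lem:embed} gives a directed path on $|C|-1$ vertices that runs through $U_1,\dots,U_r$ in order and takes the prescribed number of vertices from each. Together with $v$, it forms a copy of $C$.

\medskip\noindent\textbf{Long components.}
Divide each long component into consecutive subpaths with between $L$ and $2L$ vertices, and delete the last $12$ vertices of each subpath. Embed the remaining paths one at a time in the unused part of $G'$. This is possible by Fact~\ref{fac:tree}, because at least $|G'|-|H|\ge\gamma n/2\ge(2L)^2\alpha n$ vertices of $G'$ are unused at every stage.

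It remains to embed at most $n/L$ paths of length $13$ whose ends are already embedded. We do so inside $A$, using Lemma~\ref{lem:connect}. They take at most $12n/L\le\frac\mu4|A|$ vertices in total, so all vertices stay $(\frac14+\frac\mu4)$-dense to the unused part of $A$ throughout. This completes the embedding of $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and A.~Shapira. Testing subgraphs in directed graphs. \emph{J. Comput. System Sci.}, 69:354--382, 2004.

\bibitem{BMS} J.~Balogh, T.~Molla and M.~Sharifzadeh. Triangle factors of graphs without large independent sets and of weighted graphs. \emph{Random Structures Algorithms}, 49:669--693, 2016.

\bibitem{Burr} S.~A. Burr. Subtrees of directed graphs and hypergraphs. \emph{Congr. Numer.}, 28:227--239, 1980.

\bibitem{CHTY} M.~Chen, J.~Han, Y.~Tang and D.~Yang. On powers of Hamilton cycles in Ramsey--Tur\'an theory. arXiv:2305.17360, 2023.

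\bibitem{CHWY} M.~Chen, J.~Han, G.~Wang and D.~Yang. $H$-factors in graphs with small independence number. \emph{J. Combin. Theory Ser. B}, 2024.

\bibitem{CKMZ} Chen, Kou, Ma and Zhang. $TT_3$-factors in oriented graphs with low independence number. \emph{Discrete Math.}, 2026.

\bibitem{EZ} M.~H. El-Zahar. On circuits in graphs. \emph{Discrete Math.}, 50:227--230, 1984.

\bibitem{EHSS} P.~Erd\H{o}s, A.~Hajnal, V.~T. S\'os and E.~Szemer\'edi. More results on Ramsey--Tur\'an type problems. \emph{Combinatorica}, 3:69--81, 1983.

\bibitem{ES} P.~Erd\H{o}s and V.~T. S\'os. Some remarks on Ramsey's and Tur\'an's theorem. In \emph{Combinatorial Theory and its Applications II}, pages 395--404. North-Holland, 1970.

\bibitem{KeKO} P.~Keevash, D.~K\"uhn and D.~Osthus. An exact minimum degree condition for Hamilton cycles in oriented graphs. \emph{J. Lond. Math. Soc.}, 79:144--166, 2009.

\bibitem{KS} P.~Keevash and B.~Sudakov. Triangle packings and 1-factors in oriented graphs. \emph{J. Combin. Theory Ser. B}, 99:709--727, 2009.

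\bibitem{Kelly} L.~Kelly. Arbitrary orientations of Hamilton cycles in oriented graphs. \emph{Electron. J. Combin.}, 18:P186, 2011.

\bibitem{KKO} L.~Kelly, D.~K\"uhn and D.~Osthus. A Dirac-type result on Hamilton cycles in oriented graphs. \emph{Combin. Probab. Comput.}, 17:689--709, 2008.

\bibitem{KnS} C.~Knierim and P.~Su. $K_r$-factors in graphs with low independence number. \emph{J. Combin. Theory Ser. B}, 148:60--83, 2021.

\bibitem{Lo} A.~Lo. From finding a spanning subgraph $H$ to an $H$-factor. arXiv:2509.18832, 2025.

\bibitem{LM} A.~Lo and K.~Markstr\"om. $F$-factors in hypergraphs via absorption. \emph{Graphs Combin.}, 31:679--712, 2015.

\bibitem{Mont} R.~Montgomery. Spanning trees in random graphs. \emph{Adv. Math.}, 356:106793, 2019.

\bibitem{NP} R.~Nenadov and Y.~Pehova. On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem. \emph{SIAM J. Discrete Math.}, 34:1001--1010, 2020.

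\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.}, 15:229--251, 2006.

\bibitem{WWY} Z.~Wang, Z.~Wang and J.~Yan. Ramsey--Tur\'an type problem for perfect transitive triangle tilings in digraphs. arXiv:2606.14161, 2026.

\bibitem{WYZ} Z.~Wang, J.~Yan and J.~Zhang. Cycle-factors in oriented graphs. \emph{J. Graph Theory}, 106:947--975, 2024.

\bibitem{ZG} J.~Zhou and Y.~Gao. Ramsey--Tur\'an factors of non-directed oriented cycles in oriented graphs. arXiv:2608.08591, 2026.

\end{thebibliography}

\end{document}
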